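\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\textup{reg}}
\newcommand{\p}{\partial}

\begin{document}
\title[Holomorphic curvature and Ricci curvature]{Upper bounds for holomorphic curvature and for Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the holomorphic sectional curvature of a Hermitian metric on a compact K\"ahler $n$-fold is smaller than a closed $(1,1)$-form $\theta$. We show that some K\"ahler metric has Ricci form smaller than $\theta$, unless a rational curve of anticanonical degree at most $n+1$ prevents it. No sign is imposed on $\theta$, and the bound is sharp. The case $\theta=0$ contains the theorem of Wu and Yau.
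\end{abstract}

\maketitle

\section{Introduction}

Two theories relate the positivity of the canonical bundle $K_X$ of a projective manifold to the curves on it. In algebraic geometry, Mori's cone theorem says that an adjoint class $K_X+\theta$, with $\theta$ ample, can fail to be ample only because of a rational curve. In hyperbolic geometry, Kobayashi predicted that $K_X$ itself is ample when there are no entire curves.

In differential geometry the curves are governed by the holomorphic sectional curvature $H$, and the canonical bundle by the Ricci curvature. Wu and Yau~\cite[Theorem 2]{WY} proved that a projective manifold carrying a K\"ahler metric with $H<0$ has ample canonical bundle. Equivalently, it carries a second K\"ahler metric with $\Ric<0$. Thus the upper bound $0$ passes from one curvature to the other, and one may ask which other upper bounds do so.

We show that all closed ones do, apart from Mori's obstruction. For a Hermitian metric $\omega$ and a real $(1,1)$-form $\theta$, write $H_\omega<\theta$ if the Chern holomorphic sectional curvature satisfies $H_\omega(v)<\theta(v)$ for every unit vector $v$.

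\begin{theorem}\label{th:main}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form. If $X$ has a Hermitian metric $\omega$ with $H_\omega<\theta$, then exactly one of the following holds.
\begin{enumerate}[\upshape (a)]
\item The class $K_X+\theta$ is K\"ahler. Equivalently, $X$ has a K\"ahler metric $\omega'$ with $\Ric(\omega')<\theta$.
\item There is a rational curve $C\subset X$ with $2<\theta\cdot C\le -K_X\cdot C\le n+1$.
\end{enumerate}
In particular, \textup{(a)} holds if $K_X$ is nef or if $X$ has no rational curve.
\end{theorem}

The equivalence in (a) is Yau's theorem~\cite{Yau}. For $\theta=0$ case (b) cannot occur, and we recover the Wu--Yau theorem. In general $\theta$ may have eigenvalues of both signs, and $X$ need not be hyperbolic or projective. On a smooth curve $C$ with normal bundle $N_C$, the Gauss--Bonnet formula gives only $(K_X+\theta)\cdot C>-\deg N_C$. In case (a) the term $\deg N_C$ can be dropped, however large it is.

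The case $\theta=0$ has been studied extensively. Tosatti--Yang~\cite{TY} removed projectivity, and Diverio--Trapani~\cite{DT} and Wu--Yau~\cite{WY2} allowed quasi-negative curvature. Guenancia~\cite{Gue} treated singular subvarieties. Hermitian metrics on K\"ahler manifolds were treated under extra assumptions by Yang--Zheng~\cite{YZ} and Broder--Stanfield~\cite{BS}, and then in general, with quasi-negative curvature, by Wan~\cite{Wan}. Kobayashi's conjecture was recently proved by OpenAI~\cite{OAI} for K\"ahler manifolds and by Qin--Tian~\cite{QT} for all compact complex manifolds.

For $\theta\ne0$ the closest work is that of Chu--Lee--Tam~\cite{CLT}, where $\omega$ is K\"ahler and the bound is built from $\omega$ and $\Ric(\omega)$. When $\omega$ is K\"ahler and $\theta$ is a negative multiple of it, (a) can be extracted from Royden's Schwarz lemma~\cite{Roy}. When the class of $\theta$ is K\"ahler, the dichotomy is the cone theorem. For general $\theta$, Theorem~\ref{th:main} appears to be new even for K\"ahler metrics on projective manifolds.

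The proof goes as follows. If (a) fails, we move from $K_X+\theta$ to a class $\alpha$ on the boundary of the K\"ahler cone. The curvature of a Hermitian metric gives us a Schwarz lemma only after integration, so we can estimate only volumes. We therefore pass to a subvariety on which $\alpha$ has volume zero, and compare its canonical class with $K_X$ by subadjunction, as Cao--H\"oring~\cite{CH} did in their work on rational curves. On a model of this subvariety we follow the Monge--Amp\`ere method of \cite{WY}. The main new step is to rescale $\omega$ conformally, by a factor involving the solution of the equation, so that the unbounded negative Ricci curvature of the solution is cancelled by the curvature of the rescaled metric. This shows that the volume of $\alpha$ is positive, a contradiction.

A compact Kobayashi hyperbolic manifold has no rational curve, and it is projective by \cite[Theorem A]{QT}. Hence the K\"ahler assumption disappears in this case.

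\begin{coro}\label{co:hyp}
Let $(X,\omega)$ be a compact Hermitian manifold which is Kobayashi hyperbolic, for instance one with $H_\omega<0$. For every closed real $(1,1)$-form $\theta$ with $H_\omega<\theta$ there is a K\"ahler metric $\omega'$ on $X$ with $\Ric(\omega')<\theta$.
\end{coro}

The next corollary extends the ampleness theorem of \cite{CLT} for negative mixed curvature to Hermitian metrics. It allows $H$ to be positive in some directions.

\begin{coro}\label{co:mixed}
Let $b\ge -2/(n+1)$. If a compact K\"ahler $n$-fold $X$ has a Hermitian metric $\omega$ with $H_\omega(v)+b\,\Ric(\omega)(v)<0$ for all unit vectors $v$, then $K_X$ is ample.
\end{coro}

Indeed, take $\theta=-b\,\Ric(\omega)$, which represents $bK_X$. A curve as in (b) would satisfy $2<(-b)(-K_X\cdot C)\le2$. So $(1+b)K_X$ is K\"ahler, and $1+b\ge0$.

Three examples show that Theorem~\ref{th:main} is sharp. First, $\theta$ cannot be replaced in (a) by $a\theta$ for any $a>1$. On a product of $n$ curves of curvatures $-1,-k,\dots,-k$ we have $H\le-k/(k+n-1)$. Thus any $\theta=-c\omega$ with $0<c<1$ is admissible for large $k$. Integrating $\Ric(\omega')<a\theta$ over the first factor gives $ac<1$.

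Second, the Fubini--Study metric of $\mathbb{CP}^n$ has $H=2$ and $\Ric(\omega)=(n+1)\omega$. So (b) occurs with $\theta=c\omega$ for all $2<c\le n+1$.

Third, $\theta$ has to be closed. Let $C=\{s=0\}$ be a smooth curve of genus at least two in an abelian surface $X$. Split $T_X|_C=T_C\oplus N_C$ smoothly, with the hyperbolic metric on $T_C$ and a small metric on $N_C$. The second fundamental form is then small, so $H<0$ on $T_C$. Extend the metric to $X$ and multiply it by $e^{k|s|^2}$. For large $k$ we get $H_\omega<0$ in all directions at the points of $C$. Hence $H_\omega<f\omega$ for a smooth function $f$ which is negative on $C$. There is no rational curve, yet $\int_C\Ric(\omega')=0>\int_Cf\omega$ for every $\omega'$.

Two questions are left open. For general $\theta$ we do not know whether $X$ has to be assumed K\"ahler. Nor do we treat the case where $H_\omega\le\theta$ is strict at only one point, which is settled in \cite{Wan} for $\theta=0$.

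\subsection*{Notation}
Manifolds are connected, and $dd^c=\frac{\sqrt{-1}}{2\pi}\p\bar\p$. For a real form $\theta=\frac{\sqrt{-1}}{2\pi}\theta_{i\bar j}\,dz^i\wedge d\bar z^j$ we put $\theta(v)=\theta_{i\bar j}v^i\bar v^j$. A Hermitian metric $h$ has curvature
\[
 R^h_{i\bar jk\bar l}=-\p_i\p_{\bar j}h_{k\bar l}+h^{p\bar q}\,\p_ih_{k\bar q}\,\p_{\bar j}h_{p\bar l},
 \qquad H_h(v)=\frac{R^h(v,\bar v,v,\bar v)}{h(v)^2},
\]
and Ricci form $\Ric(h)=-dd^c\log\det(h_{i\bar j})$. Closed forms and line bundles also stand for their classes, and pull-backs are usually not written. We fix a K\"ahler form $\omega_0$ on $X$.

A \emph{model} is an irreducible normal compact K\"ahler space $W$ of dimension $d\ge1$ with canonical singularities, together with a holomorphic map $W\to X$ that is an immersion at a general point. We fix a resolution $Y\to W$ by blow-ups over the singular set, such that the preimage of that set is a divisor $D$ with simple normal crossings. Then $Y$ is K\"ahler and $K_Y=K_W+E$, where $E\ge0$ is supported on $D$. A class on $W$ is called big or pseudoeffective if it is so on $Y$. A smooth metric on the $\mathbb Q$-line bundle $K_W$ defines a volume form $\Omega_W$ on $W_\reg$ with bounded density on $Y$. The form $\rho_W=dd^c\log\Omega_W$ is smooth on $W$ and represents $K_W$.

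\section{Reduction to bigness on a model}

The alternatives in Theorem~\ref{th:main} clearly exclude each other. The following lemma reduces the theorem to the positivity of a volume.

\begin{lemma}\label{le:red}
In the setting of Theorem~\ref{th:main}, suppose that neither \textup{(a)} nor \textup{(b)} holds. Then there are a closed form $\theta_1$ with $H_\omega\le\theta_1$, a nef class $\alpha$ on $X$, a model $W$ with a K\"ahler form $\varpi$, and $M>0$, such that $\int_W\alpha^d=0$ and the classes
\[
 K_W+M\alpha+\varpi\qquad\text{and}\qquad M\alpha-K_W-\theta_1-2\varpi
\]
are big.
\end{lemma}

The rational curves come from two results of Li--Sun--Wang--Zhou \cite[Theorems 1.3 and 1.5]{LSWZ}. They extend the Miyaoka--Mori theorem to a compact K\"ahler manifold $Y$ of dimension $d$, and they refine Ou's criterion for uniruledness~\cite{Ou}. Let $\beta$ be a K\"ahler class on $Y$.
\begin{itemize}
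\item[(R1)] If $K_Y+\beta$ is not pseudoeffective, then every point of $Y$ lies on a rational curve $R$ with $\beta\cdot R\le d+1$.
\item[(R2)] If $C$ is an irreducible curve with $K_Y\cdot C<0$, then there is a rational curve $R$ with $\beta\cdot R\le(d+1)\,\beta\cdot C/(-K_Y\cdot C)$.
\end{itemize}

We also need a form of Kawamata's subadjunction~\cite{Kaw}. For related K\"ahler statements see \cite{CH,HP}. We prove the version that we use by means of Bergman kernels, in the spirit of \cite{BP}.

\begin{prop}\label{pr:sub}
Let $\alpha$ be a nef class on $X$ which is not K\"ahler. Then there are a model $W$ and $c\ge0$ such that $\int_W\alpha^d=0$ and $K_X+c\alpha-K_W$ is pseudoeffective on $W$.
\end{prop}

\begin{proof}
If $\int_X\alpha^n=0$, take $W=X$ and $c=0$. Otherwise $\alpha$ is big~\cite{DP}. Let $N$ be its null locus, the union of the irreducible subvarieties $V$ of positive dimension with $\int_V\alpha^{\dim V}=0$. Fix a smooth form $\alpha_0\in\alpha$. By \cite[Theorem 1.1]{CT} and \cite[Theorem 3.17]{Bou}, there is a K\"ahler current $\alpha_0+dd^c\psi$ with analytic singularities and $\{\psi=-\infty\}=N$. In particular $N$ is a nonempty proper analytic subset. As in \cite[Theorem 3.2]{DP}, there is a modification $\pi:X'\to X$ with
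\[
 \psi\circ\pi=\sum a_j\log|s_j|^2+\text{smooth},\qquad K_{X'}=\pi^*K_X+\sum k_jD_j,
\]
where $a_j,k_j\ge0$ and the divisors $D_j=\{s_j=0\}$ have simple normal crossings.

Let $Z$ be an irreducible component of $N$, of dimension $d\ge 1$. A general point of $Z$ lies on a subvariety $V\subset Z$ as above. So the null locus of $\alpha$ on a resolution of $Z$ is dense, and \cite{CT} gives $\int_Z\alpha^d=0$. Let $\nu:\widetilde Z\to Z$ be the normalization, and let $W\to\widetilde Z$ be the relative canonical model of a projective resolution. It exists by finite generation of the relative canonical algebra (\cite{BCHM}, and \cite{DHP,Fuj} for analytic spaces). It is projective and bimeromorphic over $\widetilde Z$, it has canonical singularities, and $K_W$ is relatively ample. Thus $W$ is a model with $\int_W\alpha^d=0$.

\smallskip
\emph{Step 1: a volume form on $Z$.}
Let $c>0$ be the minimum of $(k_j+1)/a_j$ over the $D_j$ with $\pi(D_j)=Z$. Let $q\ge1$ be the largest number of divisors attaining this minimum whose intersection maps onto $Z$. By a stratum we mean a component of an intersection of some of the $D_j$. Choose a dense Zariski open set $Z^\circ\subset Z_\reg$, disjoint from the other components of $N$, over which each stratum contained in $\pi^{-1}(N)$ is either empty or submersive.

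Take coordinates $(t,w)\in\mathbb C^d\times\mathbb C^{n-d}$ on a neighborhood of the closure of a polydisc $U'\times U''\subset X$. Write $\alpha_0=dd^cg$ and $\omega_0^n=e^{b}\,d\lambda$ there, with $d\lambda$ the Lebesgue measure. Then $\Psi=\psi+g$ is plurisubharmonic. For small $\delta>0$ consider the measures
\[
 m_{\delta,t}=\delta^q e^{-(c-\delta)\Psi(t,w)}\,d\lambda(w)\qquad\text{on }U''.
\]
Call $x=(t,w_0)\in Z^\circ$ \emph{good} if $t$ restricts to a coordinate system on $Z$ at $x$. Near each point of $\pi^{-1}(x)$ there are then coordinates $(t,y)$ in which the $D_j$ through that point are $\{y_j=0\}$. The measure $m_{\delta,t}$ pulls back to
\[
 \delta^q\prod_j|y_j|^{2(k_j-ca_j+\delta a_j)}\,d\lambda(y)
\]
times a positive function smooth in $(\delta,t,y)$. Here $k_j-ca_j\ge-1$. Equality holds for at most $q$ indices, and for exactly $q$ indices at some point of $\pi^{-1}(x)$. Therefore, near $w_0$,
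\begin{equation}\label{eq:res}
 m_{\delta,t}\longrightarrow r(x)\cdot(\text{Dirac mass at }w_0)\qquad\text{as }\delta\to0,
\end{equation}
locally uniformly in $x$, with $r$ positive and continuous. Since $w-w_0$ vanishes on the divisors with $k_j-ca_j=-1$ in the slice, $|w-w_0|^2e^{-c\Psi(t,w)}$ is integrable near $w_0$, also locally uniformly in $x$.

By \eqref{eq:res}, the measures $\delta^qe^{-(c-\delta)\psi}\omega_0^n$ converge near $Z^\circ$ to a continuous volume form $\Omega_Z$ on $Z^\circ$. This form does not depend on coordinates, and
\begin{equation}\label{eq:OZ}
 \Omega_Z=e^{cg+b}\,r\,d\lambda(t).
\end{equation}

\smallskip
\emph{Step 2: $-\log r$ is plurisubharmonic.}
Let $\|\cdot\|_\delta$ denote the norm of holomorphic functions in $L^2(U'',m_{\delta,t})$, and also the dual norm. Let $\mathrm{ev}_x$ be evaluation at $w_0$. We claim that
\begin{equation}\label{eq:ev}
 \lim_{\delta\to0}\|\mathrm{ev}_x\|_\delta^2=1/r(x),
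\end{equation}
with a locally uniform upper bound at good points.

If $\|F\|_\delta\le1$, the unweighted $L^2$ norm of $F$ is $O(\delta^{-q/2})$. So $|F(w)-F(w_0)|\le C\delta^{-q/2}|w-w_0|$ near $w_0$. On a small ball $B$ about $w_0$, the triangle inequality gives
\[
 |F(w_0)|\,m_{\delta,t}(B)^{1/2}\le1+C\Big(\int_B|w-w_0|^2e^{-c\Psi}d\lambda\Big)^{1/2}.
\]
Letting $\delta\to0$ and then shrinking $B$ gives the upper bound. For the lower bound, note that $w_0$ is an isolated point of the polar set of $\Psi(t,\cdot)$. Choose $F_x$ holomorphic near $\overline{U''}$, equal to $1$ at $w_0$ and vanishing to high order on the rest of that set. Then $|F_x|^2e^{-c\Psi}$ is integrable away from $w_0$, so $\|F_x\|^2_\delta\to r(x)$. This proves \eqref{eq:ev}.

We now use Berndtsson's theorem \cite[Theorem 1.1]{Ber} in its dual form. Let $\Phi(\sigma,w)$ be plurisubharmonic for $w$ near $\overline{U''}$. Let $\ell_\sigma$ be linear functionals on $\mathcal O(U'')$ which depend holomorphically on $\sigma$ and are bounded by the supremum on a fixed compact set. Then the logarithm of the norm of $\ell_\sigma$ on $\mathcal O\cap L^2(e^{-\Phi(\sigma,\cdot)})$ is plurisubharmonic in $\sigma$. (The singular case follows from the smooth one: if $\Phi_j\downarrow\Phi$, the norms decrease to the norm for $\Phi$, by Montel's theorem.) Together with \eqref{eq:ev} and Fatou's lemma, this shows that $-\log r$ is plurisubharmonic at good points. By \eqref{eq:OZ},
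\begin{equation}\label{eq:pos}
 c\alpha_0+dd^c\log\omega_0^n-dd^c\log\Omega_Z\ge0\qquad\text{on }Z^\circ.
\end{equation}

\smallskip
\emph{Step 3: behavior along divisors.}
Consider a general point of a prime divisor in $\widetilde Z\setminus\nu^{-1}(Z^\circ)$. There are coordinates $\sigma=(s,t')\in\mathbb C\times\mathbb C^{d-1}$ on $\widetilde Z$ and $(t,w)$ on $X$ in which this complement is $\{s=0\}$ and
\[
 \nu(s,t')=\big(s^e,t',w(s,t')\big),\qquad w(s,t')=O(s^e),\quad e\ge1.
\]
Indeed, the finite map $\nu$ locally embeds the divisor, say onto $\{t_1=0,\ w=0\}$, and we may let $t_1$ be the one among these coordinates that vanishes to the lowest order along it. The points $x=\nu(s,t')$ with $s\ne0$ are good.

If $e=1$, put $\ell_\sigma=\mathrm{ev}_x$. If $e>1$, put $\zeta=\exp(2\pi\sqrt{-1}/e)$ and
\[
 \ell_\sigma(F)=\frac{F(w(s,t'))-F(w(\zeta s,t'))}{s^{e-1}}.
\]
In both cases $\ell_\sigma$ is holomorphic across $s=0$. Hence $\log\|\ell_\sigma\|_\delta$ is plurisubharmonic, by Berndtsson's theorem for the weight $(c-\delta)\Psi(s^e,t',w)$. By Step 2 it is bounded above on a set $\{|s|=s_0,\ |t'|\le s_0\}$, uniformly for small $\delta$. The maximum principle gives $\|\ell_\sigma\|_\delta\le C$ for $|s|\le s_0$.

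For $s\ne0$ we have $\ell_\sigma(F_x)=s^{1-e}$, since for $e>1$ the function $F_x$ vanishes at the other point $w(\zeta s,t')$. Letting $\delta\to0$ we get $|s|^{2(e-1)}r(x)\ge C^{-2}$. As $d\lambda(t)=e^2|s|^{2(e-1)}d\lambda(\sigma)$, the form $\Omega_Z$ is bounded below by a positive multiple of $d\lambda(\sigma)$.

\smallskip
\emph{Step 4: passage to $W$.}
Choose $m$ so that $mK_W$ is a line bundle generated by its sections locally over $\widetilde Z$. Let $\xi$ be such a section, over a small open set $V\subset\widetilde Z$. Outside a subset of codimension two, $\xi$ is a holomorphic $m$-canonical form on $V$. The function
\[
 cg+b+\log\big(|\xi|^{2/m}/\Omega_Z\big)
\]
is plurisubharmonic over $Z^\circ$ by \eqref{eq:pos}, and bounded above near a general point of every divisor by Step 3. Since $\widetilde Z$ is normal, it is locally bounded above on $V$. The sections $\xi$ generate $mK_W$, so $u=\log(\Omega_W/\Omega_Z)$ is bounded above. Therefore the inequality
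\[
 c\alpha_0+dd^c\log\omega_0^n-\rho_W+dd^cu\ge0
\]
extends from a Zariski open set to all of $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:red}]
Since (a) fails, there is $\tau\ge0$ such that $\alpha=K_X+\theta+\tau\omega_0$ is nef but not K\"ahler. We use twice the fact that curves of bounded degree on a compact K\"ahler manifold lie in finitely many real homology classes.

We first show that no rational curve $C$ has $\alpha\cdot C=0$. Otherwise take one with $\omega_0\cdot C$ minimal. Then $\theta\cdot C\le-K_X\cdot C$. Holomorphic sectional curvature decreases on submanifolds, so the Gauss--Bonnet formula on the normalization gives $\theta\cdot C>2$. In particular $K_X\cdot C<0$. By (R2), for each $k>0$ there is a rational curve $R$ with
\[
 (k\alpha+\omega_0)\cdot R\le\frac{n+1}{-K_X\cdot C}\;\omega_0\cdot C.
\]
For large $k$ this forces $\alpha\cdot R=0$, and the minimality of $C$ gives $-K_X\cdot C\le n+1$. Thus (b) holds, contrary to our assumption.

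Choose $\delta>0$ such that $\theta_1=\theta-\delta\omega_0$ satisfies $H_\omega\le\theta_1$. Let $W$ and $c$ be given by Proposition~\ref{pr:sub}. For $M\ge c+1$ the class
\[
 M\alpha-K_W-\theta_1=(M-c-1)\alpha+(K_X+c\alpha-K_W)+(\tau+\delta)\omega_0
\]
is the sum of a pseudoeffective class and the big class $\delta\omega_0$. Fix a K\"ahler form $\varpi$ on $W$ so small that $\delta\omega_0-2\varpi$ is big. Then the second class in the lemma is big for all $M\ge c+1$.

Next take a K\"ahler form $\omega_Y$ on $Y$ with $\varpi-2\omega_Y$ big, and a point $y$ at which $Y\to X$ is an immersion. If $K_Y+M\alpha+\omega_Y$ is not pseudoeffective, (R1) gives a rational curve $R\ni y$ with $(M\alpha+\omega_Y)\cdot R\le d+1$. For large $M$ this forces $\alpha\cdot R=0$. That is impossible, because the image of $R$ in $X$ is a rational curve.

Hence $K_W+E+M\alpha+\varpi/2$ is pseudoeffective for large $M$. We may drop $E$, since plurisubharmonic functions extend across the singular set of the normal space $W$. Adding $\varpi/2$ shows that the first class is big.
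\end{proof}

\section{Proof of bigness}

The next result contradicts the conclusion of Lemma~\ref{le:red}, and so completes the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{le:big}
Let $\omega$ be a Hermitian metric on $X$ with $H_\omega\le\theta$, where $\theta$ is closed. Let $\alpha$ be a nef class on $X$, and $W$ a model with a K\"ahler form $\varpi$. If the classes
\[
 K_W+M\alpha+\varpi\qquad\text{and}\qquad M\alpha-K_W-\theta-2\varpi
\]
are big for some $M>0$, then $\int_W\alpha^d>0$.
\end{lemma}

Below, $\tr$, $\langle\cdot,\cdot\rangle$ and $\nabla$ refer to a K\"ahler metric $\gamma$. We write $\Delta=\tr dd^c$ and $|\nabla\chi|^2=\gamma^{i\bar j}\chi_i\chi_{\bar j}$.

We begin with the Monge--Amp\`ere equation on $W$, where the curvature of $\omega$ plays no role. Let $\beta$ be a K\"ahler form on $W$, let $f$ be a smooth function on $W$, and let $L>0$. By \cite{Yau,EGZ,DPa}, the equation
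\begin{equation}\label{eq:MA}
 \gamma=\beta+dd^c\varphi\ge0,\qquad \gamma^d=e^{L\varphi+f}\,\Omega_W
\end{equation}
has a unique bounded solution $\varphi$. By the comparison principle, $\varphi$ increases when $f$ decreases. On $W_\reg=Y\setminus D$ the solution is smooth, $\gamma$ is a K\"ahler metric, and
\begin{equation}\label{eq:tsuji}
 \tr\varpi\le C|s_D|^{-C},
\end{equation}
where $s_D$ is a section defining $D$. This is the second order estimate of Yau and Tsuji~\cite{Tsu}, through which smoothness is obtained; see \cite[Section 6]{DPa}. Since $\varphi$ is bounded, the powers of $\gamma$ put no mass on $D$. So their integrals over $W_\reg$ against smooth closed forms are intersection numbers.

Results like part (ii) below are proved in greater generality in \cite{CCH}. We include a short argument.

\begin{prop}\label{pr:MA}
The solution of \eqref{eq:MA} has the following properties.
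\begin{enumerate}[\upshape (i)]
\item There are $\chi_k\in C_c^\infty(W_\reg)$ with $0\le\chi_k\uparrow1$ and $\int|\nabla\chi_k|^2\gamma^d\to0$.
\item The function $\tr\varpi$ is bounded on $W_\reg$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $D\ne\emptyset$. Let $v=\log|s_D|^2\le0$. Off $D$, the form $-dd^cv$ agrees with a smooth representative of $D$. Hence $\Delta v$ is integrable, and $\int\Delta v\,\gamma^d$ is a multiple of $D\cdot\beta^{d-1}$. This number is zero, since the image of $D$ in $W$ has codimension at least two.

Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,-3]$, $g=1$ on $[-\frac12,\infty)$, and $g'>0$ on $[-2,-1]$. Then
\[
 \frac1k\int g'(v/k)|\nabla v|^2\gamma^d=-\int g(v/k)\,\Delta v\,\gamma^d=\int\big(1-g(v/k)\big)\Delta v\,\gamma^d\longrightarrow0.
\]
So the integral of $|\nabla v|^2$ over $\{-2k\le v\le-k\}$ is $o(k)$. Put $\chi_k=\chi(v/k)$, where $\chi$ increases smoothly from $0$ to $1$ on $[-2,-1]$. We obtain
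\begin{equation}\label{eq:cut}
 \int\big(|\nabla\chi_k|^2+|\Delta\chi_k|\big)\gamma^d=o(1/k),
\end{equation}
which proves (i).

By \eqref{eq:MA} we have $\Ric(\gamma)\ge-L\gamma-C\varpi$. The bisectional curvature of $\varpi$ is bounded above on $W_\reg$, because $\varpi$ is locally the restriction of a smooth K\"ahler metric. The Chern--Lu inequality gives $\Delta\log\tr\varpi\ge-L-C\tr\varpi$. For large $A$ the function $F=\log\tr\varpi-A\varphi$ therefore satisfies
\[
 \Delta F\ge\tr\varpi-C.
\]
As $\varphi$ is bounded, there is a constant $F_0$ with $\Delta F>0$ on $\{F>F_0\}$. Let $G$ be the composition of $F$ with a smooth convex nondecreasing function of linear growth which vanishes exactly on $(-\infty,F_0]$. Then $\Delta G\ge0$, strictly where $F>F_0$. By \eqref{eq:tsuji}, $0\le G\le Ck$ on the support of $\chi_k$. Now \eqref{eq:cut} gives
\[
 \int\chi_k\,\Delta G\,\gamma^d=\int G\,\Delta\chi_k\,\gamma^d\longrightarrow0.
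\]
Hence $F\le F_0$, which proves (ii).
\end{proof}

The second ingredient is an integrated Schwarz lemma. It rests on the symmetrized trace of Royden~\cite{Roy}. Related Chern--Lu formulas for Hermitian targets are used in \cite{BS,Wan}.

\begin{prop}\label{pr:schwarz}
Let $\gamma$ be a K\"ahler metric on a manifold of dimension $d$. Let $h\ge0$ and $\vartheta$ be smooth real $(1,1)$-forms. Suppose that $h>0$ and $H_h\le\vartheta$ outside a proper analytic subset. Put
\[
 I=\tr\vartheta\,\tr h+\langle\vartheta,h\rangle-2\langle\Ric(\gamma),h\rangle .
\]
Then, for every smooth real function $\chi$ with compact support,
\[
 \int\chi^2I\,\gamma^d\ge-2\int|\nabla\chi|^2\,\tr h\;\gamma^d .
\]
\end{prop}

\begin{proof}
At a point where $h>0$, take normal coordinates for $\gamma$ with $h_{i\bar j}=\lambda_i\delta_{ij}$. The definition of $R^h$ gives
\begin{equation}\label{eq:hess}
 \nabla_{\bar j}\nabla_ih_{k\bar l}
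 =-R^h_{i\bar jk\bar l}
 +\sum_q\frac{\nabla_ih_{k\bar q}\,\overline{\nabla_jh_{l\bar q}}}{\lambda_q}
 +R^\gamma_{i\bar jk\bar l}\,\lambda_l .
\end{equation}
Set $B_{ik\bar q}=\nabla_ih_{k\bar q}+\nabla_kh_{i\bar q}$. Then $P_i=\gamma^{k\bar q}B_{ik\bar q}$ defines a smooth $(1,0)$-form $P$. Contracting \eqref{eq:hess} with $\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$, we find
\[
 \sum_i\nabla_{\bar i}P_i
 =-\sum_{i,k}\big(R^h_{i\bar ik\bar k}+R^h_{i\bar kk\bar i}\big)
 +\frac12\sum_{i,k,q}\frac{|B_{ik\bar q}|^2}{\lambda_q}
 +2\langle\Ric(\gamma),h\rangle .
\]
Average the inequality $R^h(v,\bar v,v,\bar v)\le\vartheta(v)h(v)$ over a standard complex Gaussian vector $v$. This gives
\[
 \sum_{i,k}\big(R^h_{i\bar ik\bar k}+R^h_{i\bar kk\bar i}\big)\le\tr\vartheta\,\tr h+\langle\vartheta,h\rangle .
\]
By the Cauchy--Schwarz inequality, $|P|^2\le\tr h\sum_{i,k}|B_{ik\bar k}|^2/\lambda_k$. Thus, almost everywhere,
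\[
 I\ge\frac{|P|^2}{2\tr h}-\sum_i\nabla_{\bar i}P_i .
\]
Multiply by $\chi^2$ and integrate by parts. The result follows from
\[
 2|\chi|\,|\nabla\chi|\,|P|\le\frac{\chi^2|P|^2}{2\tr h}+2|\nabla\chi|^2\tr h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:big}]
Fix a smooth form $\alpha_0\in\alpha$ on $X$, and put
\[
 \zeta_1=\rho_W+M\alpha_0+\varpi,\qquad
 \zeta_2=M\alpha_0-\rho_W-\theta-2\varpi,\qquad L=2M.
\]
By bigness and Demailly's regularization \cite[Theorem 3.2]{DP}, there are K\"ahler currents $\zeta_i+dd^c\psi_i$ on $Y$ with analytic singularities and $\psi_i\le0$. Adding a small multiple of $\log|s_D|^2$, we may assume that $\psi_i=-\infty$ on $D$. Since $\alpha$ is nef, there is a smooth function $a$ on $X$ with
\begin{equation}\label{eq:a}
 3M\alpha_0+\varpi+dd^ca\ge0\qquad\text{on }W.
\end{equation}
We use three parameters, $0<\varepsilon\le1$ and $N_1,N_2\ge1$. The letters $C$ and $c$ denote positive constants independent of all three.

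Let $\kappa$ be a smooth convex function with $\kappa(x)=0$ for $x\le-1$ and $\kappa(x)=x$ for $x\ge1$. Define
\[
 u_i=\kappa(\psi_i+N_i)-N_i,\qquad T_i=\zeta_i+dd^cu_i,\qquad A_i=\{\psi_i<1-N_i\}.
\]
The function $u_i$ is constant near $D$, so it is smooth on $W$. We have $\psi_i\le u_i\le0$, and $u_i\le1-N_i$ on $A_i$. Since $T_i\ge(1-\kappa')\zeta_i$,
\begin{equation}\label{eq:T}
 T_i\ge-C\,\mathbf 1_{A_i}\,\varpi .
\end{equation}

The class $\alpha+\varepsilon\varpi$ is K\"ahler on $W$. By \eqref{eq:MA} there is a bounded function $\varphi$ with
\[
 \gamma=\alpha_0+\varepsilon\varpi+dd^c\varphi\ge0,\qquad \gamma^d=e^{L\varphi+u_1-a}\,\Omega_W .
\]
It does not depend on $N_2$. Comparison with the solution for $u_1=0$ gives
\begin{equation}\label{eq:low}
 \varphi\ge-C_\varepsilon,\qquad\text{with $C_\varepsilon$ independent of $N_1$}.
\end{equation}
Using \eqref{eq:a}, we compute on $W_\reg$
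\begin{equation}\label{eq:ric}
 -\Ric(\gamma)=L\gamma+T_1-\big(3M\alpha_0+(1+L\varepsilon)\varpi+dd^ca\big)\le L\gamma+T_1 .
\end{equation}

Now rescale the pull-back of $\omega$ by setting
\[
 h=e^{w}\omega,\qquad w=u_1+u_2-L\varphi .
\]
Where $W_\reg\to X$ is an immersion, we have $H_h\le\vartheta:=\theta-dd^cw$. Since $\zeta_1+\zeta_2=L\alpha_0-\theta-\varpi$,
\begin{equation}\label{eq:vt}
 \vartheta=L\gamma-(1+L\varepsilon)\varpi-T_1-T_2 .
\end{equation}
The form $T_1$ has no uniform upper bound, but it cancels in the sum of \eqref{eq:ric} and \eqref{eq:vt}:
\begin{equation}\label{eq:cancel}
 \vartheta-\Ric(\gamma)\le2L\gamma-\varpi-T_2 .
\end{equation}

For a real $(1,1)$-form $\eta$ let $Q(\eta)=\tr\eta\,\tr h-\langle\eta,h\rangle$. Then $Q=0$ if $d=1$, and otherwise
\[
 Q(\eta)\,\gamma^d=d(d-1)\,\eta\wedge h\wedge\gamma^{d-2}.
\]
So $Q$ is nondecreasing in $\eta$. The integrand of Proposition~\ref{pr:schwarz} is
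\[
 I=2\langle\vartheta-\Ric(\gamma),h\rangle+Q(\vartheta).
\]
From \eqref{eq:T}, \eqref{eq:vt} and \eqref{eq:cancel} we obtain
\begin{equation}\label{eq:I}
 I\le\big((d+3)L-\tr\varpi\big)\tr h+C\,\mathbf 1_{A_2}\tr\varpi\,\tr h+C\,\mathbf 1_{A_1}Q(\varpi).
\end{equation}

We have $\omega\le C\varpi$ on $W$. By \eqref{eq:low} and Proposition~\ref{pr:MA}(ii), both $\tr\varpi$ and $\tr h$ are bounded, with bounds independent of $N_2$. Apply Proposition~\ref{pr:schwarz} with the functions $\chi_k$ of Proposition~\ref{pr:MA}(i), and let $k\to\infty$. It follows that the right side of \eqref{eq:I} has nonnegative integral against $\gamma^d$. The integral of its last term vanishes if $d=1$, and is otherwise at most
\[
 Ce^{-N_1+LC_\varepsilon}\int\varpi^2\wedge\gamma^{d-2}\le Ce^{-N_1+LC_\varepsilon}.
\]
Choose $N_1=N_1(\varepsilon)$ so that this is at most $1$, and then let $N_2\to\infty$. By dominated convergence, the term containing $A_2$ disappears and $e^w\gamma^d$ is replaced by
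\[
 dm=e^{2u_1+\psi_2-a}\,\Omega_W .
\]
This measure does not involve $\varphi$, and its mass is at most $C$. With $S=\tr\omega\le C\tr\varpi$ we get
\[
 c\int S^2\,dm\le(d+3)L\int S\,dm+1,\qquad\text{hence}\qquad\int S^2\,dm\le C .
\]

Fix a small closed ball $B\subset W_\reg$ on which $\omega>0$ and $\psi_1,\psi_2$ are finite. On $B$ we have $dm\ge c\,\omega^d$. The arithmetic--geometric mean inequality gives $S\ge d\,(\gamma^d/\omega^d)^{-1/d}$. Therefore
\[
 \int_B\Big(\frac{\gamma^d}{\omega^d}\Big)^{-2/d}\omega^d\le C,
\]
and Jensen's inequality yields
\[
 \int_W(\alpha+\varepsilon\varpi)^d\ge\int_B\gamma^d\ge c>0 .
\]
Since $c$ does not depend on $\varepsilon$, we conclude that $\int_W\alpha^d>0$.
\end{proof}

\end{document}
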